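\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GSch}{G\textnormal{-}\operatorname{Sch}_k}
\newcommand{\GSm}{G\textnormal{-}\operatorname{Sm}_k}
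\newcommand{\ps}[1]{[\![#1]\!]}

\title[Operational Equivariant Cobordism]{Operational Equivariant Cobordism of Spherical Varieties and Complete $T$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the operational $G$-equivariant cobordism ring of every spherical variety, with integer coefficients, as a ring of compatible characteristic classes of the stabilizers. For a torus this gives the piecewise graded power series of Gonz\'alez and Karu, now on any fan. For every complete scheme with a torus action, the operational equivariant cobordism ring embeds in that of the one-skeleton and equals that of the two-skeleton, and both statements are sharp. If there are finitely many orbits of dimension at most one, the ring is given by the Goresky-Kottwitz-MacPherson congruences, with no condition on the singularities or the weights.
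\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article describes the \emph{operational equivariant cobordism rings} of two large classes of singular varieties in characteristic zero: spherical varieties, and complete varieties with an action of a torus $T$. All results hold with integer coefficients.

Gonz\'alez and Karu \cite{GK} constructed the operational rings $\Omega^*_G(X)$ from the algebraic cobordism of Levine and Morel \cite{LM}. Their main computation identifies $\Omega_T^*(X_\Delta)$, for a quasiprojective toric variety $X_\Delta$, with the ring of piecewise graded power series on the fan $\Delta$. The smooth case is due to Krishna and Uma \cite{KU}. Beyond toric varieties, the general presentations in algebraic cobordism that we know of require smoothness and rational coefficients. Following Brion's work on Chow groups \cite{Brion}, Krishna \cite{Krishna} obtained a presentation in the style of Goresky, Kottwitz and MacPherson \cite{GKM} for smooth projective varieties with finitely many fixed points and invariant curves, and July \cite{July} treated smooth projective spherical varieties. More is known in $K$-theory. Building on Vezzosi and Vistoli \cite{VV}, Gonzales \cite{Gonzales} proved an integral localization theorem for the operational $K$-theory of complete $T$-schemes, which Anderson, Gonzales and Payne \cite{AGP} applied to complete spherical varieties.

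Our first goal is to extend the toric theorem to all spherical varieties. Let $G$ be a connected reductive group over an algebraically closed field, and let $X$ be a $G$-scheme on which a Borel subgroup has finitely many orbits. It need not be normal, complete or quasiprojective. A class on $X$ has a value $c_x\in\Omega^*(BG_x)$ at each point $x$. We prove in Theorem~\ref{thm.spherical} that
\[
\Omega^*_G(X)\cong\left\{\begin{array}{c}\text{$G$-invariant families $(c_x)_{x\in X}$ such that $c_x|_H\in\Omega^*(BH)$}\\ \text{is locally constant on $X^H$ for every $H\subset G$}\end{array}\right\}.
\]
For a toric variety the right side is the ring of piecewise graded power series.

Our second goal is to allow infinitely many orbits. Let $X$ be any complete $T$-scheme, and let $X_r$ be the union of the orbits of dimension at most $r$. By analogy with $K$-theory and with the theorem of Chang and Skjelbred \cite{CS}, one expects $\Omega_T^*(X)$ to embed in $\Omega_T^*(X^T)$ with the same image as $\Omega^*_T(X_1)$. We show that both expectations are false. The true statement, Theorem~\ref{thm.skeleta}, needs one more dimension:
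\[
\Omega_T^*(X)\hookrightarrow\Omega_T^*(X_1),\qquad \Omega_T^*(X)\cong\Omega_T^*(X_2).
\]
Neither index can be lowered, even for smooth projective $X$. The expected statement does hold under a finiteness condition on $X_1$ alone (Theorem~\ref{thm.CS}). In particular, if $X_1$ consists of finitely many orbits, then
\[
\Omega^*_T(X)\cong\Big\{(f_p)\in\prod_{p\in X^T}\Omega^*(BT)\ \Big|\ \begin{array}{c}f_p\equiv f_q \bmod c_1(\chi)\text{ if $p$ and $q$ are}\\ \text{joined by an orbit of weight $\chi$}\end{array}\Big\}.
\]
Corollary~\ref{cor.GKM} gives this together with a similar presentation for all complete spherical varieties. It removes smoothness, projectivity and rational coefficients from the presentations of Krishna and July.

The corresponding statements for integral Chow groups are false. What makes them work in cobordism is that the Euler classes of independent characters form a regular sequence, even if the characters are not primitive. For the coefficient ring this goes back to Landweber \cite{Landweber}, and Haution \cite[\S\,5]{Haution} uses related properties of finitely presented modules over the Lazard ring. In topology, Bai and Pomerleano \cite{BP} and Pomerleano and Teleman \cite{PT} prove localization theorems and Atiyah-Bott lemmas in certain complex-oriented theories. The algebraic cobordism of a variety is rarely finitely presented, and regularity can fail on it. We use a theorem of Vishik \cite{Vishik} to show that it fails by at most one step. The geometric arguments adapt the orbit-by-orbit method of \cite{AB,BDP,VV}, the depth argument of \cite{CS}, and the use of envelopes in \cite{GK,Gonzales}.

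We recall the operational theory in \S\,\ref{sec.op} and study Euler classes in \S\,\ref{sec.euler}. Spherical varieties are treated in \S\,\ref{sec.spherical} and complete $T$-schemes in \S\,\ref{sec.complete}. In \S\,\ref{sec.fixed} we derive the fixed point presentations, and \S\,\ref{sec.examples} contains the counterexamples.

\section{Operational Equivariant Cobordism}\label{sec.op}

\subsection{Notation and Conventions}\label{sub.notation}

The ground field $k$ has characteristic zero. Schemes are separated and of finite type over $k$, groups are linear algebraic, subgroups are closed and tori are split. Morphisms of $G$-schemes are equivariant. As in \cite{GK}, $\GSch$ consists of the $G$-schemes with an ample linearized line bundle. We write $\GSm$ for its smooth objects.

Cobordism is graded by codimension. Thus the Lazard ring is $\LL=\ZZ[a_1,a_2,\ldots]$ with $\deg a_i=-i$. Its formal group law is $F_\LL$, and $[n](t)$ is the $n$-fold formal sum of $t$. The top Chern class of a bundle $N$ is $e(N)$.

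We use the standard properties of $\Omega^*$ from \cite{LM}. In particular, if $Y$ is smooth, connected and quasiprojective, then
\[
\Omega^{>\dim Y}(Y)=0,\qquad \Omega^{\dim Y}(Y)=\CH_0(Y),\qquad \Omega^*(Y)\otimes_\LL\ZZ=\CH^*(Y).
\]
Hence $\Omega^j(Y)$ has a finite filtration whose graded pieces are quotients of the groups $\CH^{j+p}(Y)\otimes\LL^{-p}$. Restriction to the generic point gives the degree map $\Omega^*(Y)\to\LL$. Its kernel is generated over $\LL$ in positive degrees, so it is a nilpotent ideal.

For a graded $\LL$-module $M$, we write $M\ps{t}=M\ps{t_1,\ldots,t_n}$ for the module of \emph{graded} power series, that is, of finite sums of homogeneous series, where $\deg t_i=1$. Put $\Omega_G^*=\Omega_G^*(\Spec k)=\Omega^*(BG)$, and let $x_\chi\in\Omega^1_G$ be the first Chern class of a character $\chi$. For a torus $T$, a basis $\chi_1,\ldots,\chi_n$ of the characters gives $S:=\Omega_T^*=\LL\ps{t}$ with $t_i=x_{\chi_i}$. If $Y$ is smooth and quasiprojective with trivial action, then $\Omega_T^*(Y)=\Omega^*(Y)\ps{t}$.

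\subsection{Smooth Schemes}

Let $U_i\subset V_i$ be a good system of representations of $G$ \cite[\S\,4]{GK}. For $Y\in\GSm$ we have
\[
\Omega_G^j(Y)=\varprojlim_i\Omega^j(Y\times^GU_i),
\]
with surjective transition maps. We give this group the inverse limit topology. The double filtration argument of \cite[\S\,4.2]{GK} shows that the topology does not depend on the good system. Pull-backs, push-forwards and changes of group are continuous, and $\Omega_G^*(G/H)=\Omega_H^*$ as topological groups. If $H$ is a Levi subgroup of $G$, then $U_i/H\to U_i/G$ is a tower of torsors under vector bundles, so $\Omega_G^*=\Omega^*_H$ as topological groups.

We call a homogeneous element $e$ \emph{strongly regular} on such a module if $ea_\nu\to0$ implies $a_\nu\to0$, for every sequence $(a_\nu)$ of fixed degree. Such an element is a nonzerodivisor, and products of strongly regular elements are strongly regular. Exactness of the localization sequence does not pass formally to inverse limits, so we use it only in the following form.

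\begin{lemma}\label{lem.loc}
Let $\iota:Z\to Y$ be a closed embedding of pure codimension in $\GSm$, with normal bundle $N$. If $e(N)$ is strongly regular on $\Omega_G^*(Z)$, then there is an exact sequence
\[
0\to\Omega_G^*(Z)\xrightarrow{\iota_*}\Omega_G^*(Y)\to\Omega_G^*(Y\smallsetminus Z)\to0.
\]
\end{lemma}

\begin{proof}
The sequence is right exact at each level $i$, and the images of $\iota_*$ form a system with surjective transition maps. So in the limit the last map is onto, and its kernel is the closure of the image of $\iota_*$. Since $\iota^*\iota_*$ is multiplication by $e(N)$, the map $\iota_*$ is injective. If $\iota_*a_\nu\to b$, then $e(N)(a_{\nu+1}-a_\nu)\to0$. Hence $a_\nu$ converges to some $a$, and $b=\iota_*a$. Thus the image is closed.
\end{proof}

\subsection{Envelopes and Descent}

Let $G$ be connected and let $X$ be any $G$-scheme. We define $\Omega_G^*(X)$ as in \cite[\S\,3]{GK}, by compatible operators on $\Omega_*^G(Y)$ for all $Y\to X$ with $Y\in\GSch$. Equivalently, a homogeneous class is a compatible family of operational classes on all such $Y$. For $X\in\GSch$ this is the ring of \cite{GK}. For $X\in\GSm$ it is the ring above, by Poincar\'e duality \cite[Proposition 3.2]{GK}. We often write $c|_Y$ for a pull-back.

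An \emph{envelope} is a proper morphism $\pi:Y\to X$ that has equivariant sections over the strata of a finite partition of $X$ into reduced, invariant, locally closed subschemes. It is \emph{smooth} if $Y\in\GSm$. Smooth envelopes exist by the equivariant Chow lemma \cite{Sumihiro}, equivariant resolution and induction on dimension.

\begin{proposition}\label{prop.descent}
Let $\pi:Y\to X$ and $Y'\to Y\times_XY$ be smooth envelopes. Then the sequence
\begin{equation}\label{eq.descent}
0\to\Omega_G^*(X)\xrightarrow{\pi^*}\Omega_G^*(Y)\xrightarrow{p_1^*-p_2^*}\Omega_G^*(Y')
\end{equation}
is exact. In particular, $c\in\Omega_G^*(Y)$ descends to $X$ if $g_1^*c=g_2^*c$ for all $g_1,g_2:W\to Y$ with $W\in\GSm$ connected and $\pi g_1=\pi g_2$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.7(a)]{GK}, every projective envelope $\tilde V\to V$ in $\GSch$ gives an exact sequence
\[
0\to\Omega_G^*(V)\to\Omega_G^*(\tilde V)\to\Omega_G^*(\tilde V\times_V\tilde V).
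\]
So a class $c$ in the kernel of $p_1^*-p_2^*$ has equal pull-backs to $Y\times_XY$. For every $V\to X$ with $V\in\GSch$, the map $V\times_XY\to V$ is a projective envelope in $\GSch$. Hence $c|_{V\times_XY}$ descends to a unique class on $V$. By uniqueness these classes are compatible, and they form the only class on $X$ that pulls back to $c$.
\end{proof}

It follows that $\Omega_G^*(X)=\Omega_G^*(X_{\mathrm{red}})$. It also follows that classes on the members of a finite closed invariant cover glue uniquely, provided they agree on the pairwise intersections.

\section{Regularity of Euler Classes}\label{sec.euler}

\subsection{Admissible Modules}

Let $\LL_d=\ZZ[a_1,\ldots,a_d]\subset\LL$.

\begin{definition}
A graded $\LL$-module $M$ is \emph{admissible} if $M\cong M_0\otimes_{\LL_d}\LL$ for some $d$ and some graded $\LL_d$-module $M_0$ that vanishes in all large degrees. It has \emph{bounded torsion} if the torsion subgroup of each $M^j$ has finite exponent.
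\end{definition}

We do not assume that $M_0$ is finitely generated. The next result is \cite[Theorem 4.3]{Vishik}.

\begin{theorem}[Vishik]
For a smooth quasiprojective variety $Y$, the $\LL$-module $\Omega^*(Y)$ has a presentation with generators in nonnegative degrees and relations in positive degrees.
\end{theorem}

Generators of degree greater than $d=\dim Y$ map to zero and can be discarded. The coefficients of the relations then have degree greater than $-d$, so they lie in $\LL_d$. Therefore \emph{$\Omega^*(Y)$ is admissible}.

\begin{lemma}\label{lem.onevar}
Let $M$ be admissible with bounded torsion, let $t$ be a single variable, and let $n\neq0$. Then $f=[n](t)$ is strongly regular on $M\ps{t}$ for the $t$-adic topology.
\end{lemma}

\begin{proof}
Fix $j$ and $m$. We must find $m'$ such that, for $g$ of degree $j$, the congruence $fg\equiv0\bmod t^{m'}$ implies $g\equiv0\bmod t^m$. The coefficients of $g$ modulo $t^m$ have degree greater than $j-m$. We may therefore divide $M_0$ by its submodule $M_0^{\le j-m}$, and assume that $M_0$ lives in finitely many degrees. Each $M_0^i$ is a direct summand of $M^i$, so its torsion has finite exponent. Since $\LL$ is flat over $\LL_d$, the module $M$ now has a finite filtration with quotients
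\[
C\otimes_\ZZ\LL',\qquad \LL'=\LL/(a_1,\ldots,a_d),
\]
where $C$ is a torsion-free group or an $\FF_p$-vector space.

Consider the following property of a module: there is an $s$ such that, for all $m$, the congruence $fg\equiv0\bmod t^{m+s}$ implies $g\equiv0\bmod t^m$. It passes to extensions, the two values of $s$ being added. So it suffices to check it for $C\otimes\LL'$. If $C$ is torsion-free, take $s=1$, since $f=nt+\cdots$. Otherwise $C\otimes\LL'$ is free over the domain $\LL'/p$, and we only need $f$ to be nonzero over this domain.

Take a formal group law over $\FF_p$ with $[p](t)=t^{p^h}$ that is additive in degrees below $p^h$, namely Honda's law. If $p^h-1>d$, its classifying map factors through $\LL'/p$. Its $n$-series is nonzero, as required.
\end{proof}

\subsection{Euler Ideals}

An \emph{Euler ideal of rank $r$} in $S=\Omega_T^*$ is an ideal $(x_{\chi_1},\ldots,x_{\chi_r})$ with $\chi_1,\ldots,\chi_r$ linearly independent. Let $M\langle t\rangle\subset M\ps{t}$ consist of the series whose coefficients lie in a finitely generated submodule of $M$. It is the $S$-submodule generated by $M$.

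\begin{proposition}\label{prop.depth}
Let $M$ be admissible and let $I$ be an Euler ideal of rank $r$.
\begin{enumerate}
\item If $M$ has bounded torsion, then $\Ext_S^i(S/I,M\ps{t})=0$ for $i<r$.
\item In general, $\Ext^i_S(S/I,M\ps{t})=0$ for $i<r-1$.
\item In general, $\Ext^i_S(S/I,M\langle t\rangle)=0$ for $i<r$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the formal group law, $I$ depends only on the subgroup generated by the $\chi_i$. The $S$-module $M\ps{t}$ is the graded completion of $M\otimes_\LL S$, so it does not depend on the basis of characters. After a change of basis we may thus assume that $I=(f_1,\ldots,f_r)$, where $f_i=[n_i](t_i)$ and $n_i\ne0$. We prove the three statements for the Koszul cohomology $H^i(f_1,\ldots,f_r;-)$. This is enough, because (1) for $M=\LL$ then shows that the Koszul complex resolves $S/I$.

(1) We use induction on $r$, the case $r=0$ being empty. Put $t'=(t_2,\ldots,t_n)$ and $M_m=M\ps{t_1}/(f_1,t_1^m)$ for $m\geq1$. By Lemma~\ref{lem.onevar}, multiplication by $f_1$ on $M\ps{t_1}$ is injective with closed image. Its cokernel is therefore $\varprojlim M_m$ in each degree. Taking products over the monomials in $t'$, we find that $f_1$ is injective on $M\ps{t}$ with cokernel $\varprojlim M_m\ps{t'}$. Hence, in each degree,
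\[
H^i(f_1,\ldots,f_r;M\ps{t})=H^{i-1}(f_2,\ldots,f_r;\varprojlim M_m\ps{t'}).
\]
Only finitely many coefficients of $f_1$ enter into $M_m$, so $M_m$ is admissible. It has bounded torsion, because $M_m=M\oplus t_1M_m$ and $n_1^m$ kills $t_1M_m$. By induction the Koszul cohomology of each $M_m\ps{t'}$ vanishes below degree $r-1$. The transition maps are surjective, so the Milnor sequence gives the same vanishing for the limit.

(2) Write $M_0$ as a quotient of a free graded $\LL_d$-module that vanishes in large degrees, and extend scalars to $\LL$. This gives an exact sequence $0\to M''\to M'\to M\to0$ with $M'$ and $M''$ admissible and torsion-free. It stays exact on power series. Now apply (1) and the long exact sequence.

(3) The module $M\langle t\rangle$ is the directed union of the modules $(M_0'\otimes_{\LL_d}\LL)\ps{t}$, where $M_0'\subset M_0$ is finitely generated. Part (1) applies to each of them, and Koszul cohomology commutes with directed unions.
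\end{proof}

\subsection{Classifying Spaces}

In this subsection $H$ is any group over an algebraically closed field, or a split torus over an arbitrary $k$.

\begin{lemma}\label{lem.BH}
For all $i$ and $j$, there is an integer $N>0$ such that $N\cdot\Omega^j(U_i/H)$ is finitely generated. In particular, $\Omega^*(U_i/H)$ has bounded torsion and contains no nonzero divisible subgroup.
\end{lemma}

\begin{proof}
The stated property of an abelian group passes to subgroups, quotients and extensions. By \S\,\ref{sub.notation}, it suffices to prove it for Chow groups. Let $B$ be a Borel subgroup of $H^\circ$, with maximal torus $T_H$. The group $\CH^*(U_i/B)=\CH^*(U_i/T_H)$ is a quotient of $\CH^*(BT_H)$, so it is finitely generated. The map $p:U_i/B\to U_i/H$ is proper and surjective, and a multisection gives a class $\xi$ with $p_*\xi=N>0$. Then $Na=p_*(\xi\cdot p^*a)$ lies in the image of $p_*$ for every $a$.
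\end{proof}

The next proof adapts the argument of Broto and Henn \cite{BH} for Duflot's theorem on depth.

\begin{proposition}\label{prop.character}
Let $\chi:H\to\Gm$ be surjective. Then $x_\chi$ is strongly regular on $\Omega_H^*$, and it generates the kernel of $\Omega_H^*\to\Omega^*_{\ker\chi}$.
\end{proposition}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem.loc}, applied to the origin in the affine line with character $\chi$.

For the first claim we may replace $H$ by a Levi subgroup. Then $\chi$ is nontrivial on some central one-parameter subgroup of $H^\circ$. The product of its conjugates under $H/H^\circ$ is a one-parameter subgroup $\lambda$ that is central in $H$, with $n=\langle\chi,\lambda\rangle\neq0$. Fix $i$ and put $M=\Omega^*(U_i/H)$. The homomorphism $H\times\Gm\to H$ given by $(h,z)\mapsto h\lambda(z)$ induces a continuous ring homomorphism
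\[
\rho:\Omega_H^*\to\Omega^*_{H\times\Gm}\to M\ps{t},
\]
whose constant term is the projection to $M$. We have $\rho(x_\chi)=F_\LL(c,[n](t))$, where $c\in M^1$ is nilpotent. This differs from $[n](t)$ by a multiple of $c$, so it divides a power of $[n](t)$. By Lemmas~\ref{lem.onevar} and~\ref{lem.BH}, it is strongly regular.

If $x_\chi a_\nu\to0$, it follows that $\rho(a_\nu)\to0$. So the image of $a_\nu$ in $M$ is eventually zero. Since $i$ is arbitrary, $a_\nu\to0$.
\end{proof}

\section{Operational Equivariant Cobordism of Spherical Varieties}\label{sec.spherical}

In this section $G$ is connected and reductive. The field $k$ is algebraically closed, except in Corollary~\ref{cor.toric}. A $G$-scheme is \emph{spherical} if a Borel subgroup has finitely many orbits on it. This includes the usual spherical varieties and their closed invariant subschemes.

\subsection{Piecewise Characteristic Classes}

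Let $X$ be spherical and let $c=(c_O)\in\prod_O\Omega_G^*(O)$, where $O$ runs over the $G$-orbits. For a subgroup $H\subset G$ and a point $x\in O^H$, let $c(x,H)\in\Omega_H^*$ be the pull-back of $c_O$ along the map $G/H\to O$, $gH\mapsto gx$.

\begin{definition}
The family $c$ is a \emph{piecewise characteristic class} if, for every $H\subset G$, the function $x\mapsto c(x,H)$ is constant on each connected component of $X^H$. These families form a graded ring $P_G(X)$, contravariant in $X$.
\end{definition}

The definition is modelled on Quillen's limit over subgroups and components of fixed sets \cite{Quillen}.

\begin{lemma}\label{lem.rigid}
Restriction to the orbits maps $\Omega_G^*(X)$ into $P_G(X)$.
\end{lemma}

\begin{proof}
Two points in a connected component of $X^H$ are joined by a chain of images of smooth connected curves $C$. A map $C\to X^H$ gives a map $G/H\times C\to X$. So it suffices to show that a class in $\Omega^j(U_i/H\times C)$ has the same restriction over all points of $C$. Extend it to a class $a$ on $U_i/H\times\bar C$, where $\bar C$ is the smooth completion. Its restriction over $x$ is the value at $[x]$ of the homomorphism
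\[
\Pic(\bar C)=\Omega^1(\bar C)\to\Omega^j(U_i/H),\qquad z\mapsto p_{1*}(a\cdot p_2^*z).
\]
This homomorphism kills the divisible group $\Pic^0(\bar C)$, by Lemma~\ref{lem.BH}.
\end{proof}

\subsection{Computation of the Operational Ring}

Call a spherical scheme in $\GSm$ \emph{regular} if, at each point $x$, the normal space to the orbit is a sum of characters $\chi_1,\ldots,\chi_r$ of $G_x$ such that $(\chi_1,\ldots,\chi_r):G_x\to\Gm^r$ is surjective. We use two standard facts. Every irreducible spherical variety receives a proper birational morphism from a smooth quasiprojective toroidal variety. Smooth toroidal varieties are regular embeddings in the sense of \cite{BDP}, and hence are regular in our sense. See \cite[\S\S\,29--30]{Timashev} and \cite[Proposition 2.2.1]{BienBrion}.

\begin{theorem}\label{thm.spherical}
For every spherical $G$-scheme $X$, restriction to the orbits is an isomorphism of graded $\Omega_G^*$-algebras
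\[
\Omega_G^*(X)\xrightarrow{\ \cong\ }P_G(X).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the regular case.} We use induction on the number of orbits. Let $\iota:O\to X$ be a closed orbit, let $x\in O$, and let $H$ be a Levi subgroup of $G_x$. Then $\Omega_G^*(O)=\Omega_H^*$, and the normal characters give a surjection $H\to\Gm^r$. By Proposition~\ref{prop.character}, the Euler class $e=x_{\chi_1}\cdots x_{\chi_r}$ is strongly regular. Lemma~\ref{lem.loc} gives an exact sequence
\[
0\to\Omega_H^*\xrightarrow{\iota_*}\Omega_G^*(X)\to\Omega_G^*(X\smallsetminus O)\to0.
\]
A class that vanishes on all orbits vanishes on $X\smallsetminus O$ by induction. So it equals $\iota_*b$ with $eb=0$, and it is zero.

Now let $c\in P_G(X)$. By induction, the exact sequence and Lemma~\ref{lem.rigid}, we may subtract a class on $X$ and assume that $c$ vanishes outside $O$. It remains to show that $c_O=eb$ for some $b$, for then $\iota_*b$ maps to $c$.

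Let $H_i=H\cap\ker\chi_i$. This group is reductive, so $X^{H_i}$ is smooth with tangent space $(T_xX)^{H_i}$ at $x$. That space maps onto the $H_i$-invariants of the normal space, which are nonzero. Hence the component of $X^{H_i}$ through $x$ is not contained in $O$, and therefore $c_O|_{H_i}=0$. Suppose that $c_O=x_{\chi_1}\cdots x_{\chi_{i-1}}b$. The characters $\chi_1,\ldots,\chi_{i-1}$ remain surjective on $H_i$, so Proposition~\ref{prop.character} for $H_i$ gives $b|_{H_i}=0$. The same proposition for $H$ shows that $x_{\chi_i}$ divides $b$. By induction on $i$, the class $e$ divides $c_O$.

\emph{Step 2: injectivity in general.} The disjoint union of regular resolutions of all the orbit closures is a smooth envelope of $X$. A class that vanishes on the orbits of $X$ vanishes on the orbits of this envelope. It is zero by Step 1 and Proposition~\ref{prop.descent}.

\emph{Step 3: surjectivity in general.} We may assume that $X$ is reduced, and we again use induction on the number of orbits. Let $O$ be an open orbit and put $Z=X\smallsetminus O$. Let $X'\to\bar O$ be a regular resolution, and let $E\subset X'$ be the preimage of $Z$. Given $c\in P_G(X)$, Step 1 realizes $c|_{X'}$ by a class $a$ on $X'$, and induction realizes $c|_Z$ by a class $b$ on $Z$. Step 2 for $E$ gives $a|_E=b|_E$.

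Choose a smooth envelope $\tilde Z\to Z$. Then $Y=X'\sqcup\tilde Z$ is a smooth envelope of $X$, and it carries the class $(a,b|_{\tilde Z})$. Let $g_1,g_2:W\to Y$ be as in Proposition~\ref{prop.descent}. If the image of $W$ in $X$ meets $O$, then $g_1$ and $g_2$ agree on a dense open set, so they are equal. Otherwise each of them lands in $E$ or in $\tilde Z$, and both pull-backs equal $b|_W$. So the class descends to $X$. It restricts to $c$ because every orbit of $X$ lifts to $Y$.
\end{proof}

For example, let $G=\mathrm{PGL}_2$ act on the plane of binary quadratic forms. The stabilizers of the two orbits are $\mathrm{O}_2$ and a Borel subgroup. The theorem gives $\Omega_G^*(\PP^2)=\Omega^*_{\mathrm{O}_2}\times_{\Omega^*_{\mu_2}}\Omega^*_{\Gm}$, where $\mu_2\subset\mathrm{O}_2$ is generated by a reflection.

\subsection{Toric Varieties}

For a cone $\sigma$ of a fan $\Delta$, let $T_\sigma$ be the stabilizer of the orbit $O_\sigma$. The ring $PPS(\Delta)$ of piecewise graded power series consists of the families $(c_\sigma\in\Omega^*_{T_\sigma})$ that are compatible with restriction to faces. The quasiprojective case of the following statement is \cite[Theorem 7.2]{GK}.

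\begin{corollary}\label{cor.toric}
For every fan $\Delta$ and every field of characteristic zero, $\Omega_T^*(X_\Delta)\cong PPS(\Delta)$.
\end{corollary}

\begin{proof}
Let $k$ be algebraically closed. The set $X_\Delta^H$ is the union of the $O_\sigma$ with $H\subset T_\sigma$. Two of these orbits lie in the same connected component exactly when their cones are linked by a chain of face relations among such cones. Hence $P_T(X_\Delta)=PPS(\Delta)$.

For general $k$, repeat the proof of Theorem~\ref{thm.spherical} for unions of orbit closures in toric varieties of quotients of $T$ by subtori. Use toric resolutions, and define $P_T$ by compatibility with faces. Every orbit has a distinguished rational point, and all stabilizers are split tori. For $\tau\le\sigma$, the two distinguished points are joined by the image of an affine line fixed by $T_\tau$, so homotopy invariance replaces Lemma~\ref{lem.rigid}. In Step 1 the $H_i$ are the groups $T_\tau$ for the facets $\tau$ of the cone of $O$, so $c_O|_{H_i}=0$ holds by definition. The rest is unchanged.
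\end{proof}

\section{Skeleta of Complete $T$-Schemes}\label{sec.complete}

We now fix a torus $T$. For a subgroup $A\subset T$, possibly disconnected, let $\Sigma_A\subset S$ be the multiplicative set generated by the $x_\chi$ with $\chi|_A$ nontrivial.

\subsection{The Bia{\l}ynicki-Birula Decomposition}

The structure theorem below is known (compare \cite{Krishna}). We include a proof because we need the correspondences that realize it.

Let $Y$ be a smooth projective $T$-scheme, and let $F_1,\ldots,F_m$ be the components of $Y^T$. Choose a one-parameter subgroup with fixed locus $Y^T$, and let $Y_j^+$ and $Y_j^-$ be the attracting and repelling sets of $F_j$. By \cite{BB,Brosnan}, these are Zariski locally trivial affine space bundles over $F_j$ that meet transversally in $F_j$. The numbering can be chosen so that $\bigcup_{i\ge j}Y_i^+$ and $\bigcup_{i\le j}Y_i^-$ are closed, and $Y_i^+\cap Y_j^-=\emptyset$ for $i>j$.

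Choose smooth projective equivariant compactifications $\Gamma_j^\pm$ of $Y_j^\pm$ on which the inclusion and the projection extend to morphisms $p_j^\pm:\Gamma_j^\pm\to Y$ and $q_j^\pm:\Gamma_j^\pm\to F_j$. The maps $\Phi_j=(p_j^+)_*(q_j^+)^*$ and $\Psi_j=(q_j^-)_*(p_j^-)^*$ are the components of $S$-linear maps
\[
\Omega^*(Y^T)\ps{t}\xrightarrow{\ \Phi\ }\Omega_T^*(Y)\xrightarrow{\ \Psi\ }\Omega^*(Y^T)\ps{t}.
\]
For $a\in\Omega_T^*(Y)$, let $s_j(a)\in S$ be obtained by applying the degree map to the coefficients of $a|_{F_j}$.

\begin{proposition}\label{prop.BB}
The maps $\Phi$ and $\Psi$ are isomorphisms, and $\Psi\Phi-1$ is nilpotent. Every $a\in\Omega^*_T(Y)$ divides a power of $\prod_js_j(a)$ in the subring $S[a]$.
\end{proposition}

\begin{proof}
The closures of $Y_i^+$ and $Y_j^-$ are disjoint for $i>j$, and they meet only in $F_j$ for $i=j$. The map $p_j^\pm$ is an isomorphism over $Y_j^\pm$. Transversal base change therefore gives
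\begin{equation}\label{eq.triangular}
\Psi_j(a\cdot\Phi_i(b))=0\quad(i>j),\qquad \Psi_j(a\cdot\Phi_j(b))=a|_{F_j}\cdot b.
\end{equation}
Taking $a=1$ shows that $\Psi\Phi$ is unitriangular. The same holds on each approximation $Y\times^TU_l$. There $\Phi$ is also onto, by the localization sequences of the filtration and the surjectivity of pull-back to an affine space bundle. So $\Phi$ and $\Psi$ are isomorphisms at each level, and hence in the limit.

By \eqref{eq.triangular}, the operator $\Phi^{-1}a\Phi=(\Psi\Phi)^{-1}\Psi a\Phi$ is triangular with diagonal entries $a|_{F_j}$. Each $a|_{F_j}-s_j(a)$ is nilpotent. Hence $\prod_j(a-s_j(a))^N=0$ for some $N$, and expanding this identity proves the last claim.
\end{proof}

\subsection{Localization at a Subgroup}

\begin{proposition}\label{prop.conc}
Let $A\subset T$ be a subgroup.
\begin{enumerate}
\item Let $Y$ be smooth and projective, and let $N_Y$ be the normal bundle of $\iota:Y^A\to Y$. Then $e(N_Y)$ is invertible in $\Sigma_A^{-1}S[e(N_Y)]$. After inverting $\Sigma_A$, the map $\iota^*$ is an isomorphism with inverse $b\mapsto\iota_*(b/e(N_Y))$.
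\item For every complete $T$-scheme $X$, restriction gives an isomorphism $\Sigma_A^{-1}\Omega_T^*(X)\cong\Sigma_A^{-1}\Omega_T^*(X^A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The element $s_j(e(N_Y))$ is the product of the $x_\chi$ over the weights of $N_Y|_{F_j}$, so it lies in $\Sigma_A$. Proposition~\ref{prop.BB} for $Y^A$ gives the first claim. Since $\iota^*\iota_*=e(N_Y)$, it remains to show that the ideal $\operatorname{im}\iota_*$ meets $\Sigma_A$. If it does not, it lies in a prime $\mathfrak q$ disjoint from $\Sigma_A$.

Embed $Y$ in a projective space whose coordinates $z_l$ have weights $\chi_l$. Let $h_l\in\Omega_T^1(Y)$ be the pull-back of the class of $\{z_l=0\}$. Since $\prod h_l=0$, some $h_l$ lies in $\mathfrak q$. The coordinates $z_{l'}$ with $\chi_{l'}|_A\neq\chi_l|_A$ cut out a subscheme of $Y^A$. By refined pull-back, the product of the corresponding $h_{l'}$ lies in $\operatorname{im}\iota_*$, so one of these $h_{l'}$ lies in $\mathfrak q$. The formal group law then gives $x_{\chi_l-\chi_{l'}}\in(h_l,h_{l'})\subset\mathfrak q$, a contradiction.

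(2) Taking $A$-fixed points preserves smooth envelopes and fiber products. Now compare the sequences \eqref{eq.descent} for $X$ and $X^A$, and use (1).
\end{proof}

For a morphism $g:Z\to Y$ of smooth projective $T$-schemes, part (1) gives the usual formula after inverting $\Sigma_A$:
\begin{equation}\label{eq.push}
(g_*a)|_{Y^A}=e(N_Y)\cdot g^A_*\big(a|_{Z^A}/e(N_Z)\big).
\end{equation}

\subsection{Restriction to Skeleta}

The next lemma is a form of the argument of Chang and Skjelbred that works over the non-Noetherian ring $S$.

\begin{lemma}\label{lem.CS}
Let $\phi:P\to Q$ be a map of $S$-modules such that $\Sigma_H^{-1}\phi$ is an isomorphism for every subtorus $H$ of codimension at most $r$. Let $I$ range over the Euler ideals of rank $r+1$. If $\Hom_S(S/I,P)=0$ for all $I$, then $\phi$ is injective. If also $\Ext^1_S(S/I,P)=0$ and $\Hom_S(S/I,Q)=0$ for all $I$, then $\phi$ is bijective.
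\end{lemma}

\begin{proof}
Let $z$ lie in the kernel or the cokernel, and let $J$ be its annihilator. We claim that for each $s\le r+1$ there is a finite set of Euler ideals of rank $s$ such that every prime containing $J$ contains one of them. This is clear for $s=0$. Let $I=(x_{\chi_1},\ldots,x_{\chi_s})$ be in the set for some $s\le r$, and let $H$ be the identity component of $\bigcap\ker\chi_i$. Then $J$ contains a product $\prod x_\psi\in\Sigma_H$, and each $\psi$ is independent of the $\chi_i$. Replacing each $I$ by the ideals $(I,x_\psi)$ proves the claim for $s+1$.

Euler ideals are finitely generated, so $J$ contains a finite product of Euler ideals of rank $r+1$. Thus $Sz$ has a finite filtration whose quotients are modules over rings $S/I$. Write each of these as a quotient of a free $S/I$-module. The first hypothesis then gives $\Hom_S(Sz,P)=0$, so the kernel vanishes. The other hypotheses give $\Ext^1_S(Sz,P)=0$ and $\Hom_S(Sz,Q)=0$. For $z$ in the cokernel, the first equality lifts $Sz$ to a submodule of $Q$, and the second forces $z=0$.
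\end{proof}

For a $T$-scheme $X$, let $X_r$ be the closed subset formed by the orbits of dimension at most $r$. It is the union of the $X^H$ over the subtori $H$ of codimension at most $r$, and finitely many $H$ suffice.

\begin{theorem}\label{thm.skeleta}
For every complete $T$-scheme $X$, the restriction $\Omega_T^*(X)\to\Omega_T^*(X_1)$ is injective, and the restriction $\Omega_T^*(X)\to\Omega_T^*(X_2)$ is an isomorphism.
\end{theorem}

\begin{proof}
In \eqref{eq.descent} the schemes $Y$ and $Y'$ are smooth and projective. By Proposition~\ref{prop.BB}, both $\Omega_T^*(Y)$ and $\Omega_T^*(Y')$ are $S$-modules of the form $M\ps{t}$ with $M$ admissible. The module $\Omega_T^*(X)$ embeds in the first, and the quotient embeds in the second. So Proposition~\ref{prop.depth}(2) gives
\begin{align*}
\Hom_S(S/I,\Omega_T^*(X))&=0\quad\text{for $I$ of rank at least $2$},\\
\Ext^1_S(S/I,\Omega_T^*(X))&=0\quad\text{for $I$ of rank at least $3$}.
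\end{align*}
The same holds for the complete schemes $X_r$. If $H$ has codimension at most $r$, then $X$ and $X_r$ have the same $H$-fixed points. By Proposition~\ref{prop.conc}(2), restriction to $X_r$ is an isomorphism after inverting $\Sigma_H$. Now apply Lemma~\ref{lem.CS} with $r=1$ and with $r=2$.
\end{proof}

\section{Fixed Point Presentations}\label{sec.fixed}

To pass from $X_2$ to $X_1$ we need the depth that is lost in Proposition~\ref{prop.depth}(2). Even when $X_1$ is a union of rational curves, we have no control over the fixed loci in a resolution of $X$. We therefore work with a subring of classes to which Proposition~\ref{prop.depth}(3) applies.

\subsection{Finite Classes}

Call a smooth projective $T$-scheme $Z$ \emph{small} if $\CH^*(Z^T)$ is finitely generated. Then $\Omega^*(Z^T)$ is finitely generated over $\LL$, and $Z^A$ is small for every $A\subset T$. An equivariant vector bundle on a connected smooth projective $T$-scheme is globally generated after a twist, so it is pulled back from a product of Grassmannians of representations. Such products are small.

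A \emph{diagram} $\cD$ is a finite collection of smooth projective $T$-schemes and of morphisms between them. Let $(\cG^\cD(Y))_{Y\in\cD}$ be the smallest family of $S$-subalgebras of the rings $\Omega_T^*(Y)$ that contains all classes pulled back from small schemes and is stable under pull-back and push-forward along the morphisms of $\cD$. It contains all Chern classes. Let $\cG(Y)$ be the union of the $\cG^\cD(Y)$ over all diagrams containing $Y$. These subalgebras of \emph{finite classes} are stable under all pull-backs and push-forwards.

\begin{lemma}\label{lem.finite}
If $a\in\cG^\cD(Y)$, then $a|_{Y^T}\in\Omega^*(Y^T)\langle t\rangle$.
\end{lemma}

\begin{proof}
We use Noetherian induction on the disjoint union of the schemes in $\cD$, for all tori at once.

We first reduce to the case where $T$ acts faithfully on this union. Let $K$ be the kernel of the action. A morphism from a member of $\cD$ to a small scheme $Z$ factors through $Z^K$. Construct $\Phi$ for $Z^K$ using the torus $T/K$; the same correspondences serve for $T$. Since $\Omega^*(Z^T)$ is finitely generated, $\Omega_T^*(Z^K)$ is spanned over $S$ by the classes $\Phi(b)$ with $b\in\Omega^*(Z^T)$, and these come from $\Omega_{T/K}^*(Z^K)$. Change of group commutes with products, pull-backs and push-forwards. Hence $\cG^\cD(Y)$ lies in the $S$-span of the corresponding algebra for $T/K$. On $Y^T$, change of group is a substitution of power series over $\LL$, and this preserves the desired conclusion. So we may assume that $K$ is trivial. If $T$ is also trivial, there is nothing to prove.

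Let $A\neq1$ be a subgroup of $T$, and let $\cD^A$ be the diagram of $A$-fixed loci. It is strictly smaller than $\cD$. Consider the classes $b$ on members $V$ of $\cD$ such that
\[
b|_{V^A}\in\Sigma_A^{-1}\cG^{\cD^A}(V^A).
\]
They form $S$-subalgebras that contain the classes from small schemes and are stable under pull-back. They are stable under push-forward by \eqref{eq.push}, because the Euler classes there and their inverses lie in $\Sigma_A^{-1}\cG^{\cD^A}$ by Proposition~\ref{prop.conc}(1). So $a$ is such a class. By induction, the ideal
\[
J=\{s\in S\mid s\cdot a|_{Y^T}\in\Omega^*(Y^T)\langle t\rangle\}
\]
meets $\Sigma_A$ for every $A\neq1$.

We finish with Segal's notion of the support of a prime \cite{Segal}. Let $\mathfrak p\supset J$ be prime. The characters $\chi$ with $x_\chi\in\mathfrak p$ form a group, so they are exactly the characters trivial on some subgroup $A$. Then $\mathfrak p$ is disjoint from $\Sigma_A$, which forces $A=1$. Thus $t_1$ lies in every prime containing $J$, and $t_1^N\in J$ for some $N$. Multiplication by $t_1^N$ does not change the submodule generated by the coefficients of a series, so $1\in J$.
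\end{proof}

\begin{proposition}\label{prop.finite}
Let $Y$ be a smooth projective $T$-scheme.
\begin{enumerate}
\item If $I$ is an Euler ideal of rank $r$, then $\Ext^i_S(S/I,\cG(Y))=0$ for $i<r$.
\item For every $A\subset T$, restriction gives $\Sigma_A^{-1}\cG(Y)\cong\Sigma_A^{-1}\cG(Y^A)$.
\item A finite class that vanishes on $Y^T$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $M=\Omega^*(Y^T)$ is generated by push-forwards of $1$ from smooth projective schemes with trivial action. Together with Lemma~\ref{lem.finite}, this gives $\cG(Y^T)=M\langle t\rangle$. The maps $\Phi$ and $\Psi$ preserve finite classes. So does $\Phi^{-1}=(\Psi\Phi)^{-1}\Psi$, because $(\Psi\Phi)^{-1}$ is a polynomial in $\Psi\Phi$. Thus $\cG(Y)\cong M\langle t\rangle$, and (1) follows from Proposition~\ref{prop.depth}(3). Part (2) follows from the formula for the inverse in Proposition~\ref{prop.conc}(1). Part (3) follows from (2) for $A=T$ and (1) for $r=1$.
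\end{proof}

\subsection{The Chang-Skjelbred Property}

\begin{theorem}\label{thm.CS}
Let $T$ be nontrivial and let $X$ be a complete $T$-scheme. Assume that $X_1$ has a smooth envelope $Z$ with $\CH^*(Z^T)$ finitely generated. Then $\Omega_T^*(X)\cong\Omega_T^*(X_1)$. This ring embeds in $\Omega_T^*(X^T)$, and its image is the intersection of the images of $\Omega_T^*(X^H)$ over the subtori $H$ of codimension one.
\end{theorem}

\begin{proof}
Let $f\in\Omega_T^*(X_1)$. We first show that $f|_W$ is finite for every $W\to X_1$ with $W$ smooth, projective and connected. The envelope gives an equivariant rational lift of $W$ to $Z$. Resolve it by a birational morphism $\pi:W'\to W$ with $W'$ smooth and projective, and put $u=\pi_*1$. The class $f|_{W'}$ comes from $Z$, so $u\cdot f|_W=\pi_*(f|_{W'})$ is finite. The image of $u-1$ in $\Omega^*(W)$ is nilpotent. Hence each $s_j(u)\in S^0$ has constant term $1$ and is a unit. By Proposition~\ref{prop.BB}, $u$ is invertible in $S[u]\subset\cG(W)$, so $f|_W$ is finite.

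Let $Y$ and $Y'$ be as in \eqref{eq.descent}. Let $Q\subset\Omega_T^*(Y_1)$ consist of the classes that are finite on $Y^H$ for every subtorus $H$ of codimension at most one. We have shown that $f|_{Y_1}\in Q$. For such an $H$, consider
\[
\Sigma_H^{-1}\cG(Y)\to\Sigma_H^{-1}Q\to\Sigma_H^{-1}\cG(Y^H).
\]
The composite is bijective by Proposition~\ref{prop.finite}(2), and the second map is injective by Proposition~\ref{prop.conc}(2). So the first map is bijective. For $I$ of rank two, the proof of Theorem~\ref{thm.skeleta} gives $\Hom_S(S/I,Q)=0$. Lemma~\ref{lem.CS} and Proposition~\ref{prop.finite}(1) now show that $\cG(Y)\cong Q$.

Thus $f|_{Y_1}$ extends to a class on $Y$. Its two pull-backs to $Y'$ agree on $Y_1'$, so they are equal by Theorem~\ref{thm.skeleta}. The class therefore descends to $X$. It restricts to $f$ because $Y_1\to X_1$ is an envelope. Together with Theorem~\ref{thm.skeleta}, this proves $\Omega_T^*(X)\cong\Omega_T^*(X_1)$.

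If $f$ vanishes on $X^T$, then $f|_Z=0$ by Proposition~\ref{prop.finite}(3), so $f=0$. Finally, the $X^H$ with $H$ of codimension one cover $X_1$, and any two of them meet in $X^T$. The description of the image follows by gluing.
\end{proof}

\subsection{Congruences}

\begin{corollary}\label{cor.GKM}
Let $k$ be algebraically closed and let $X$ be a complete $T$-scheme. Assume either that $X$ has finitely many orbits of dimension at most one, or that $X$ is spherical for a connected reductive group with maximal torus $T$. Then $X^T$ is finite, $\dim X_1\le2$, and each two-dimensional component of $X_1$ has an equivariant resolution $\pi:W\to X_1$ with $W^T$ finite. The ring $\Omega_T^*(X)$ is isomorphic to the ring of families $(f_p)\in\prod_{p\in X^T}S$ such that:
\begin{enumerate}
\item $f_p\equiv f_q\bmod x_\chi$ whenever $p$ and $q$ lie in the closure of an orbit with stabilizer $\ker\chi$;
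\item for each of the surfaces $W$,
\[
\sum_{w\in W^T}\frac{f_{\pi(w)}}{e(T_wW)}\in S.
\]
\end{enumerate}
Under the first assumption there are no such surfaces, and \textup{(1)} is the only condition.
\end{corollary}

\begin{proof}
The geometric claims are clear in the first case. In the second, $X$ has an envelope $Y$ whose components are smooth projective spherical varieties. By \cite[\S\,7.1]{Brion}, $Y^T$ is finite and $\dim Y^H\le2$ for $H$ of codimension one. The claims follow because each $Y^H\to X^H$ is a smooth envelope.

So $X_1$ has a smooth envelope $Z$ made of the surfaces $W$, projective lines with nontrivial action, and points. It is small, and Theorem~\ref{thm.CS} applies. By \eqref{eq.push}, the sum in (2) is the push-forward from $W$ to a point. For a projective line of weight $\chi$ the corresponding sum is $f_0/x_\chi+f_\infty/x_{-\chi}$, which lies in $S$ exactly when $f_0\equiv f_\infty\bmod x_\chi$. Thus (1) and (2) are necessary.

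Conversely, a family $(f_p)$ satisfying them defines an element $\tilde f\in\Sigma_T^{-1}\Omega_T^*(Z)$. Each $\Gamma_j^-$ for $Z$ can be taken to be a point, a projective line or one of the $W$. A line of weight $\chi'$ either maps to a point of $X$, or covers the closure of an orbit with stabilizer $\ker\chi$, where $\chi$ is a multiple of $\chi'$. In that case $x_{\chi'}$ divides $x_\chi$. So (1) and (2) give $\Psi_j(\tilde f)\in S$ for all $j$, and $\tilde f\in\Omega_T^*(Z)$ by Proposition~\ref{prop.BB}. The two pull-backs of $\tilde f$ to a smooth envelope of $Z\times_{X_1}Z$ are finite and agree on the fixed locus. They are equal by Proposition~\ref{prop.finite}(3). Hence $\tilde f$ descends to $X_1$, and it extends to $X$ by Theorem~\ref{thm.CS}.
\end{proof}

\section{Counterexamples}\label{sec.examples}

We show that Theorem~\ref{thm.skeleta} is sharp, and that each of the three conclusions of Theorem~\ref{thm.CS} can fail without its hypothesis.

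Let $k$ be algebraically closed and let $E$ be an elliptic curve. Since $\Pic^0(E)\subset\Omega^1(E)$ is divisible, there are homomorphisms $\theta:\ZZ[1/2]\to\Pic^0(E)$ with any prescribed value at $1/2$. Such a $\theta$ induces an $\LL\ps{t}$-linear map $\LL[1/2]\ps{t}\to\Omega^*(E)\ps{t}$, where $t$ is one variable. Let $m_\theta$ be the image of $t/[2](t)$. Then
\begin{equation}\label{eq.theta}
[2](t)\cdot m_\theta=\theta(1)\,t,\qquad m_\theta(0)=\theta(1/2).
\end{equation}
Let $\Gm$ act on $Y=\PP^1\times E$ through the first factor, with tangent weight $2$ at $0$. Let $\iota:E\to Y$ be the fiber over $0$.

\begin{example}[Restriction to $X^T$ is not injective]\label{ex.one}
Choose $\theta$ with $\theta(1/2)$ of order two, and put $a=\iota_*m_\theta$. By \eqref{eq.theta}, $a$ vanishes on $Y^{\Gm}$. Its image in $\Omega^*(Y)$ is nonzero, because it pushes forward to $\theta(1/2)$ on $E$.
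\end{example}

\begin{example}[Restriction to $X_1$ is not surjective]
Let $T=\Gm^2$ act on $X=Y\times\PP^1$ factor by factor. Then
\[
X_1=(Y\times\{0,\infty\})\cup(Y^{\Gm}\times\PP^1).
\]
The class $a$ of Example~\ref{ex.one} on $Y\times0$ glues with zero on the other components. The result does not extend to $X$, because the restrictions of a class on $X$ to $Y\times0$ and $Y\times\infty$ have the same image in $\Omega^*(Y)$.
\end{example}

\begin{example}[$X$ and $X_1$ give different images in $\Omega_T^*(X^T)$]
Glue two copies of $E\times\PP^1$ by the identity along $E_0=E\times0$ and by $-1$ along $E_\infty=E\times\infty$. Call the result $D$, and put $X=\PP^1\times D$. The first factor of $T=\Gm^2$ acts on $\PP^1$ with weight $2$, and the second acts along the rulings of $D$. Then
\[
X_1=(\{0,\infty\}\times D)\cup(\PP^1\times E_0)\cup(\PP^1\times E_\infty).
\]
Choose $\theta$ with $\xi=\theta(1)$ of order two. Since $\xi$ is invariant under $-1$, it defines a class on $D$. Take $t_1\xi$ on $0\times D$, zero on $\infty\times D$, and $\iota_*m_\theta(t_1)$ on the other two components. By \eqref{eq.theta} these glue to a class in $\Omega^2_T(X_1)$.

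Suppose that $c\in\Omega_T^2(X)$ has the same restriction to $X^T$. On $\PP^1\times E_0$ it vanishes over $\infty$, so it equals $\iota_*m$ for some $m$, by the projective bundle formula. Then $[2](t_1)\,m=t_1\xi$, so the constant term $\eta\in\Pic(E)$ of $m$ satisfies $2\eta=\xi$ and has degree zero. Forget the action and push $c$ forward along $\PP^1$ to each copy of $E\times\PP^1$. Both resulting classes restrict to $\eta$ over $0$, and hence also over $\infty$. The gluing along $E_\infty$ forces $\eta=(-1)^*\eta=-\eta$. So $\xi=0$, a contradiction.
\end{example}

\begin{example}[Chow theory]
Let $\Gm^2$ act on $\PP^1\times\PP^1$ with weight $2$ on each factor. The family equal to $2t_1t_2$ at one fixed point and to zero at the others satisfies the congruences modulo $2t_1$ and $2t_2$. But an equivariant Chow class that vanishes at three fixed points is divisible by $4t_1t_2$ at the fourth. So Theorem~\ref{thm.spherical} and Corollary~\ref{cor.GKM} fail for integral Chow groups.
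\end{example}

\end{document}
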